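\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\sC{\mathscr{C}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Yang--Mills energy gap via a cubic polynomial]{Energy gap for Yang--Mills connections via a cubic polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Feehan's theorem that a Yang--Mills connection with $L^{d/2}$-small curvature over a closed Riemannian manifold of dimension $d\geq 2$ is flat. A non-flat Yang--Mills connection with small curvature determines a point at which a fixed cubic polynomial $f$ is small and positive while the gradient of $\log f$ is bounded, and the Curve Selection Lemma excludes such points. The proof does not use the {\L}ojasiewicz--Simon inequality, Coulomb gauges, Uhlenbeck compactness, or Sobolev spaces of connections.
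\end{abstract}

\subjclass[2020]{Primary 58E15; secondary 14P10, 53C07}
\keywords{Almost flat bundles, curve selection, energy gaps, Yang--Mills connections}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:Introduction}

\subsection{Main result}
In this article we give a new proof of the following theorem.

\begin{mainthm}[$L^{d/2}$-energy gap]
\label{mainthm:Main}
(See Feehan \cite[Theorem 1]{Feehan_gap}.)
For every closed, smooth Riemannian manifold $(X,g)$ of dimension $d\geq 2$ and every compact Lie group $G$, there exists $\eps=\eps(g,G)\in(0,1]$ such that a smooth Yang--Mills connection $A$ on any principal $G$-bundle $P$ over $X$ is flat whenever
\begin{equation}
\label{eq:Small}
\|F_A\|_{L^{d/2}(X)}\leq\eps.
\end{equation}
\end{mainthm}

The idea is to work with transition matrices. Fix a finite cover of $X$ by small balls and consider the polynomial
\[
f(h,\mu)=\sum_{i,j,k}\langle\mu_{ijk},\,h_{ij}h_{jk}-h_{ik}\rangle,
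\]
whose variables are matrices indexed by the double and triple overlaps. Suppose that $\delta=\sup|F_A|$ is small and positive. In radial gauges the transition functions are within $O(\delta)$ of constant matrices $h_{ij}$. Averages of $F_A/\delta$ over the triple overlaps give bounded matrices $\mu_{ijk}$. If $A$ is Yang--Mills, then integration by parts shows that $f(h,\mu)$ is comparable to $\delta$ and that $|\grad f(h,\mu)|=O(\delta)$. For a polynomial, however, $|\grad f|/f$ tends to infinity on bounded sets as $f\downarrow 0$. So $\delta$ cannot be small.

We quote three standard facts: the Bochner--Weitzenb\"ock formula, the short-time bound for the scalar heat kernel of $X$, and the Curve Selection Lemma for polynomial inequalities. Each is stated where it is used.

\subsection{Comparison with previous proofs}
The first gap theorems, due to Bourguignon, Lawson, and Simons \cite{BL,BLS}, rest on positivity of a curvature term of $g$, as does the $L^{d/2}$ gap of Gerhardt \cite{Gerhardt}. Nakajima \cite{Nakajima} obtained an $L^2$ gap for arbitrary metrics on spheres. Feehan \cite{Feehan_gap} removed all restrictions on $(X,g)$.

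\subsubsection{Arguments that use a nearby flat connection}
Feehan first applies Uhlenbeck's curvature estimate \cite{UhlRem}, with a separate argument for $d=2$. He then places $A$ in Coulomb gauge near a flat connection, using a theorem from \cite{Feehan_Morse} whose proof involves Uhlenbeck compactness \cite{UhlLp} and Yang--Mills gradient flow. He concludes with the {\L}ojasiewicz--Simon inequality for the Yang--Mills energy \cite{FM}. Following Simon \cite{Simon}, that inequality is obtained by an analytic Lyapunov--Schmidt reduction in Banach spaces to the gradient inequality of {\L}ojasiewicz \cite{Lojasiewicz} for real analytic functions. Dayaprema and Waldron \cite{DW} prove a parabolic gap theorem and point out that an elliptic $L^2$ gap follows quickly from standard estimates, once the {\L}ojasiewicz--Simon inequality is available.

T.~Huang \cite{Huang_2017} proposed to avoid that inequality by testing the Yang--Mills equation against $A-\Gamma$, where $\Gamma$ is flat. His argument needs the bound $\|A-\Gamma\|_{W^{1,p}}\leq C\|F_A\|_{L^p}$ in some gauge. An example of Mrowka shows that this bound fails already for $\mathrm{SU}(2)$ connections over the two-torus; see \cite[Section 1.2.1]{Feehan_gap} and \cite[Appendix A]{Feehan_Morse}. Like Huang, we test the equation against explicit one-forms, but we never compare $A$ with a flat connection. Our matrices $h_{ij}$ need not satisfy the cocycle condition, and this is why they approximate the transition functions with an error linear in $\delta$.

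\subsubsection{Sources of the ingredients}
The radial gauge estimate appears in \cite[Lemma 2.1]{UhlRem}. The passage from small curvature to almost constant transition functions belongs to the theory of almost flat bundles of Connes, Gromov, and Moscovici \cite{CGM}; see also Hunger \cite{Hunger}. Yang \cite{Yang} and T.~Huang \cite{Huang_2015} used it to show that the bundle carries \emph{some} flat connection, and Fukaya \cite[Proposition 3.1]{Fukaya} related small curvature to the structure of the representation variety. Lemma \ref{lem:Coboundary} is a twisted version of the usual comparison of \v{C}ech and de Rham cochains by a partition of unity \cite{Weil}, \cite[Section 9]{BottTu}. The arguments of Sections \ref{sec:Polynomial} and \ref{sec:Apriori} are of a standard kind and are included for completeness. Our contribution is the reduction to one explicit polynomial, Proposition \ref{prop:Reduction}, which to our knowledge is new.

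\subsection{Outline}
Section \ref{sec:Preliminaries} fixes notation. Section \ref{sec:Polynomial} proves the property of polynomials that we need, and Section \ref{sec:Apriori} bounds $\sup|F_A|$ in all dimensions $d\geq 2$. In Section \ref{sec:Reduction} we construct the point $(h,\mu)$ and estimate $f$ and its gradient there. Section \ref{sec:Completion} combines these three results.

\section{Preliminaries}
\label{sec:Preliminaries}
Fix a faithful representation $G\subset\mathrm{O}(N)$ and put $E=P\times_G\RR^N$. A connection $A$ on $P$ induces metric covariant derivatives, all denoted by $\nabla$, on $E$ and on $\End E$, and $\nabla$ preserves the subbundle $\ad P\subset\End E$. We write
\[
F:=F_A\in\Omega^2(X;\End E)\quad\text{and}\quad\delta:=\|F\|_{L^\infty(X)}.
\]
Matrices and endomorphisms carry the inner product $\langle S,T\rangle=\tr(S^*T)$, and $(\cdot,\cdot)$ is the resulting $L^2$ inner product of forms. Any other invariant inner product on the Lie algebra of $G$ gives an equivalent norm, so this choice affects only the value of $\eps$.

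In a local orthonormal frame $\{\xi_l\}$ of $TX$ one has $d_A^*F=-\sum_l\iota_{\xi_l}\nabla_{\xi_l}F$, whether $F$ is viewed as a form with values in $\ad P$ or in $\End E$. The Yang--Mills equation $d_A^*F=0$ therefore gives
\begin{equation}
\label{eq:YM}
(F,d_Aa)=0\quad\text{for all }a\in\Omega^1(X;\End E).
\end{equation}
In particular, test forms need not take values in $\ad P$.

The constants $C,C_0,C_1,C_2,K\in[1,\infty)$, and those implied by $O(\cdot)$, depend only on $(X,g)$ and $N$. They never depend on $P$ or $A$. The value of $C$ may change between occurrences.

\section{Curve selection and a gradient inequality for polynomials}
\label{sec:Polynomial}
We use one result from real algebraic geometry.

\begin{lem}[Curve Selection Lemma]
\label{lem:Curve}
(See Milnor \cite[Lemma 3.1]{Milnor}.)
Let $S\subset\RR^n$ be defined by finitely many strict polynomial inequalities and let $z_0$ lie in the closure of $S$. Then there is a real analytic curve $\gamma:[0,t_0]\to\RR^n$, for some $t_0>0$, with $\gamma(0)=z_0$ and $\gamma(t)\in S$ for $t>0$.
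\end{lem}

The next lemma is a well-known weak form of the {\L}ojasiewicz gradient inequality for polynomials.

\begin{lem}[Lower bound at points where the logarithmic gradient is bounded]
\label{lem:Polynomial}
For every real polynomial $f$ on $\RR^n$ and every $M>0$, there exists $\eta=\eta(f,M)>0$ such that
\[
|z|\leq M\quad\text{and}\quad|\grad f(z)|<Mf(z)\qquad\Longrightarrow\qquad f(z)\geq\eta.
\]
\end{lem}

\begin{proof}
Otherwise, by compactness of the closed ball, $f$ has a zero $z_0$ in the closure of
\[
S=\{f>0,\ M^2f^2-|\grad f|^2>0\}.
\]
Take $\gamma$ from Lemma \ref{lem:Curve} and put $\varphi=f\circ\gamma$. Then $\varphi'\leq b\varphi$ with $b=M\max|\gamma'|$, so $e^{-bt}\varphi(t)$ is non-increasing. This is impossible, since $\varphi(0)=0$ and $\varphi(t)>0$ for $t>0$.
\end{proof}

\section{A priori estimate for the curvature}
\label{sec:Apriori}
Let $\Delta=d^*d$ be the Laplacian on functions. The kernel $H_t$ of $e^{-t\Delta}$ satisfies (see \cite[Chapter VI]{Chavel})
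\begin{equation}
\label{eq:Heat}
0\leq H_t(x,y)\leq Ct^{-d/2}\quad\text{and}\quad\int_XH_t(x,y)\,dy=1,\qquad 0<t\leq 1.
\end{equation}

\begin{prop}[Supremum bound for the curvature]
\label{prop:Apriori}
(Compare Uhlenbeck \cite[Theorem 3.5]{UhlRem}.)
There is a constant $K$ such that every smooth Yang--Mills connection with $\|F\|_{L^{d/2}(X)}\leq 1/K$ obeys
\begin{equation}
\label{eq:Apriori}
\delta\leq K\|F\|_{L^{d/2}(X)}\quad\text{and}\quad\delta\leq K\|F\|_{L^2(X)}.
\end{equation}
\end{prop}

\begin{proof}
The Bochner--Weitzenb\"ock formula \cite[Theorem 3.10]{BL} says that, on two-forms, $d_Ad_A^*+d_A^*d_A-\nabla^*\nabla$ is an operator of order zero whose coefficients are linear in $F$ and the Riemann tensor of $g$. Since $d_AF=0$ and $d_A^*F=0$, it gives
\[
\langle\nabla^*\nabla F,F\rangle\leq\Lambda|F|^2,\quad\text{where }\Lambda=C_0(1+\delta).
\]
For $\tau>0$, the smooth function $w=(|F|^2+\tau)^{1/2}$ satisfies $|dw|\leq|\nabla F|$ and
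\[
w\Delta w-|dw|^2=\tfrac12\Delta|F|^2=\langle\nabla^*\nabla F,F\rangle-|\nabla F|^2.
\]
Hence $\Delta w\leq\Lambda w$. As $H_t\geq 0$, it follows that $e^{\Lambda t}e^{-t\Delta}w$ is non-decreasing in $t$. For $p\geq 1$ and $0<t\leq 1$, Jensen's inequality and \eqref{eq:Heat} now yield
\[
w(x)\leq e^{\Lambda t}\Bigl(\int_XH_t(x,y)w(y)^p\,dy\Bigr)^{1/p}\leq Ce^{\Lambda t}t^{-d/(2p)}\|w\|_{L^p(X)}.
\]
Choose $t=1/(1+\delta)$ and let $\tau\to 0$ to obtain
\[
\delta\leq C_1(1+\delta)^{d/(2p)}\|F\|_{L^p(X)}.
\]
If $\|F\|_{L^{d/2}(X)}\leq 1/(2C_1)$, the case $p=d/2$ gives $\delta\leq 2C_1\|F\|_{L^{d/2}(X)}\leq 1$. The case $p=2$ then gives $\delta\leq 2^{d/4}C_1\|F\|_{L^2(X)}$. Take $K=2^dC_1$.
\end{proof}

\section{Reduction to a cubic polynomial}
\label{sec:Reduction}
Let $r$ be a quarter of the injectivity radius of $(X,g)$. Fix a finite cover of $X$ by balls $U_i=B_r(x_i)$ and a partition of unity $\rho_i\in C_c^\infty(U_i)$. Write $U_{ij}=U_i\cap U_j$ and $U_{ijk}=U_i\cap U_j\cap U_k$. Let $\sC^1$ be the Euclidean space of families $(h_{ij})$ of real $N\times N$ matrices, indexed by the ordered pairs with $U_{ij}\neq\emptyset$. Define $\sC^2$ in the same way, using the ordered triples with $U_{ijk}\neq\emptyset$. Repeated indices are allowed and no symmetry is imposed. Define $Q:\sC^1\to\sC^2$ and $f:\sC^1\oplus\sC^2\to\RR$ by
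\begin{equation}
\label{eq:f}
Q(h)_{ijk}:=h_{ij}h_{jk}-h_{ik}\quad\text{and}\quad f(h,\mu):=\langle\mu,Q(h)\rangle.
\end{equation}
The polynomial $f$ depends only on the cover and on $N$.

\begin{prop}[Almost critical point determined by a Yang--Mills connection]
\label{prop:Reduction}
There is a constant $C_2$ such that, for every smooth Yang--Mills connection with $0<\delta\leq 1$, some point $z=(h,\mu)\in\sC^1\oplus\sC^2$ obeys
\begin{equation}
\label{eq:Reduction}
|z|\leq C_2,\qquad|\grad f(z)|\leq C_2\delta,\qquad\bigl|f(z)-\delta^{-1}\|F\|_{L^2(X)}^2\bigr|\leq C_2\delta^2.
\end{equation}
\end{prop}

Fix such a connection for the rest of this section. We construct $h$, then $\mu$, and then verify \eqref{eq:Reduction}.

\subsection{Radial gauges and the construction of $h$}
Parallel transport of an orthonormal basis of $E_{x_i}$ along radial geodesics gives isometries $e_i(x):\RR^N\to E_x$, depending smoothly on $x\in B_{3r}(x_i)$. On this ball the $\End E$-valued one-form $\alpha_i:=(\nabla e_i)e_i^{-1}$ satisfies
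\begin{equation}
\label{eq:alpha}
\alpha_i=O(\delta)\quad\text{and}\quad d_A\alpha_i=F+\alpha_i\wedge\alpha_i=F+O(\delta^2).
\end{equation}
Indeed, in the frame $e_i$ the forms $\alpha_i$, $F$, and $d_A\alpha_i$ are represented by the connection matrix $\omega$, by $\Phi=d\omega+\omega\wedge\omega$, and by $d\omega+2\omega\wedge\omega$, respectively. This proves the identity in \eqref{eq:alpha}. In normal coordinates $\omega$ annihilates the radial vector field $R=\sum x^l\partial_l$, so its Lie derivative along $R$ is $\iota_R\Phi$. Integrating gives $\omega_x(\xi)=\int_0^1t\,\Phi_{tx}(x,\xi)\,dt$, which proves the bound.

If $U_{ij}\neq\emptyset$, then $U_j\subset B_{3r}(x_i)$, so both $e_i$ and $e_j$ are defined on $U_j$. For a constant matrix $T$, the Leibniz rule gives
\begin{equation}
\label{eq:Leibniz}
\nabla(e_iTe_j^{-1})=\alpha_i\,(e_iTe_j^{-1})-(e_iTe_j^{-1})\,\alpha_j=O(\delta|T|)\quad\text{on }U_j.
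\end{equation}
Define
\[
h_{ij}:=e_i(x_j)^{-1}e_j(x_j)\in\mathrm{O}(N)\quad\text{and}\quad u_{ij}:=e_ih_{ij}e_j^{-1}-1\in C^\infty(U_j;\End E).
\]
Then $|h|\leq C$. The section $u_{ij}$ vanishes at $x_j$, and $\nabla u_{ij}=O(\delta)$ by \eqref{eq:Leibniz}. We integrate along geodesics from $x_j$, and then substitute the resulting bound back into \eqref{eq:Leibniz}, to find
\begin{equation}
\label{eq:u}
u_{ij}=O(\delta)\quad\text{and}\quad\nabla u_{ij}=\alpha_i-\alpha_j+O(\delta^2).
\end{equation}

\subsection{Pairing with the curvature and the construction of $\mu$}
For a family of sections $c_{ijk}\in C^\infty(U_{ijk};\End E)$, put
\[
L(c):=\sum_{i,j,k}\bigl(F,\ \rho_i\,c_{ijk}\,d\rho_j\wedge d\rho_k\bigr).
\]
Here and below, each form in a sum has compact support in the corresponding overlap and is extended by zero. Clearly
\begin{equation}
\label{eq:L}
|L(c)|\leq C\delta\max_{i,j,k}\sup_{U_{ijk}}|c_{ijk}|.
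\end{equation}
Let $\mu\in\sC^2$ be the vector determined by
\begin{equation}
\label{eq:mu}
\delta\,\langle\mu,q\rangle=L\bigl((e_iq_{ijk}e_k^{-1})_{ijk}\bigr)\quad\text{for all }q\in\sC^2.
\end{equation}
Then $|\mu|\leq C$ by \eqref{eq:L}.

\begin{lem}[Value of $L$ on a coboundary]
\label{lem:Coboundary}
For any family $s_{ij}\in C^\infty(U_{ij};\End E)$, the family $(\partial s)_{ijk}:=s_{ij}+s_{jk}-s_{ik}$ satisfies
\[
L(\partial s)=-\sum_{j,k}\bigl(F,\ \rho_j\,\nabla s_{jk}\wedge d\rho_k\bigr).
\]
\end{lem}

\begin{proof}
At a point $x\in X$, all indices may be taken to range independently over $\{i:x\in U_i\}$, and over this set $\sum\rho_i=1$ and $\sum d\rho_i=0$. Thus, in the first sum below, the terms with $s_{ij}$ cancel on summing over $k$ and the terms with $s_{ik}$ cancel on summing over $j$:
\begin{align*}
\sum_{i,j,k}\rho_i(\partial s)_{ijk}\,d\rho_j\wedge d\rho_k
&=\sum_{j,k}s_{jk}\,d\rho_j\wedge d\rho_k\\
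&=d_A\Bigl(\sum_{j,k}\rho_js_{jk}\,d\rho_k\Bigr)-\sum_{j,k}\rho_j\nabla s_{jk}\wedge d\rho_k.
\end{align*}
Pair with $F$ and apply \eqref{eq:YM}.
\end{proof}

\subsection{Estimates for the polynomial and its gradient}

\begin{proof}[Proof of Proposition \ref{prop:Reduction}]
We have already seen that $z=(h,\mu)$ is bounded.

\smallskip
\emph{Step 1: The derivative with respect to $\mu$.}
This derivative is $Q(h)$. On the non-empty set $U_{ijk}$,
\begin{equation}
\label{eq:Q}
e_iQ(h)_{ijk}e_k^{-1}=(1+u_{ij})(1+u_{jk})-(1+u_{ik})=(\partial u)_{ijk}+u_{ij}u_{jk}.
\end{equation}
Hence $Q(h)=O(\delta)$ by \eqref{eq:u}.

\smallskip
\emph{Step 2: The derivative with respect to $h$.}
In the direction $v\in\sC^1$, this derivative is $\langle\mu,Q'(h)v\rangle$, where $(Q'(h)v)_{ijk}=v_{ij}h_{jk}+h_{ij}v_{jk}-v_{ik}$. Put $s_{ij}=e_iv_{ij}e_j^{-1}$. By \eqref{eq:u},
\[
e_i(Q'(h)v)_{ijk}e_k^{-1}=s_{ij}(1+u_{jk})+(1+u_{ij})s_{jk}-s_{ik}=(\partial s)_{ijk}+O(\delta|v|).
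\]
Since $\nabla s_{jk}=O(\delta|v|)$ by \eqref{eq:Leibniz}, Lemma \ref{lem:Coboundary} gives $L(\partial s)=O(\delta^2|v|)$. So \eqref{eq:L} and \eqref{eq:mu} yield
\[
\delta\,\langle\mu,Q'(h)v\rangle=O(\delta^2|v|).
\]
Together with Step 1, this shows that $\grad f(z)=O(\delta)$.

\smallskip
\emph{Step 3: The value of $f$.}
By \eqref{eq:mu} and \eqref{eq:Q}, and the bounds \eqref{eq:u} and \eqref{eq:L}, we have $\delta f(z)=L(\partial u)+O(\delta^3)$. Lemma \ref{lem:Coboundary} and \eqref{eq:u} then give
\begin{align*}
\delta f(z)&=-\sum_{j,k}\bigl(F,\ \rho_j(\alpha_j-\alpha_k)\wedge d\rho_k\bigr)+O(\delta^3)\\
&=\sum_k\bigl(F,\ \alpha_k\wedge d\rho_k\bigr)+O(\delta^3),
\end{align*}
where we again used $\sum d\rho_k=0$ and $\sum\rho_j=1$. On the other hand, \eqref{eq:alpha} implies that
\[
d_A\Bigl(\sum_k\rho_k\alpha_k\Bigr)=F-\sum_k\alpha_k\wedge d\rho_k+O(\delta^2).
\]
The left-hand side is orthogonal to $F$ by \eqref{eq:YM}. Therefore
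\[
\delta f(z)=\|F\|_{L^2(X)}^2+O(\delta^3),
\]
which is the last estimate in \eqref{eq:Reduction}.
\end{proof}

\section{Completion of the proof of Theorem \ref{mainthm:Main}}
\label{sec:Completion}

\begin{proof}[Proof of Theorem \ref{mainthm:Main}]
Take $K$ and $C_2$ from Propositions \ref{prop:Apriori} and \ref{prop:Reduction}. Let $\eta$ be the constant of Lemma \ref{lem:Polynomial} for the polynomial \eqref{eq:f} and $M=3C_2K^2$. Choose $\eps>0$ so that
\[
K\eps\leq\frac{1}{2C_2K^2}\quad\text{and}\quad(\Vol(X)+C_2)K\eps<\eta.
\]
Then $\eps\leq 1/K\leq 1$, and $\eps$ depends only on $(X,g)$ and $N$.

Suppose that $A$ is a smooth Yang--Mills connection that obeys \eqref{eq:Small} and is not flat. Proposition \ref{prop:Apriori} gives $0<\delta\leq K\eps\leq 1$ and
\[
K^{-2}\delta^2\leq\|F\|_{L^2(X)}^2\leq\Vol(X)\,\delta^2.
\]
The point $z$ of Proposition \ref{prop:Reduction} therefore satisfies
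\[
\frac{\delta}{2K^2}\leq\frac{\delta}{K^2}-C_2\delta^2\leq f(z)\leq(\Vol(X)+C_2)\delta<\eta.
\]
It also satisfies $|z|\leq C_2\leq M$ and
\[
|\grad f(z)|\leq C_2\delta\leq 2C_2K^2f(z)<Mf(z).
\]
Lemma \ref{lem:Polynomial} now gives $f(z)\geq\eta$, a contradiction. Hence $A$ is flat.
\end{proof}

\end{document}
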